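# Hardy from Heisenberg: a short proof of two-time uniqueness for magnetic Schrödinger equations with a variable metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fanelli, Song, Wang, Zheng and Zhou proved that a solution of a magnetic Schrödinger equation with a nearly constant metric vanishes if it decays like $e^{-\sigma|x|^{2+\vartheta}}$ at two times. We give a short proof without Carleman estimates. It applies Heisenberg's inequality to the solution multiplied by an exponential weight of linear growth. The same computation gives the sharp Gaussian threshold and improves their two companion theorems.

## 1. Results

Let $d\ge1$ and $A\in C^1\cap L^\infty(\mathbb R^d;\mathbb R^d)$. Let $G=(g_{jk})$ be a real symmetric $C^2$ matrix field with $\lambda I\le G\le\Lambda I$, where $\lambda>0$. Summing over repeated indices, put
$$D=\nabla-iA,\qquad B_{jk}=\partial_jA_k-\partial_kA_j,\qquad L=D_jg_{jk}D_k .$$
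We study solutions $u\in L^\infty([0,1];L^2(\mathbb R^d))$ of
$$i\partial_tu+Lu+Vu=0. \tag{1}$$
Write $\langle x\rangle=(1+|x|^2)^{1/2}$, $|\nabla G|^2=\sum(\partial_jg_{kl})^2$ and $\varepsilon_*=\lambda^2/(6\Lambda)$. Our hypothesis is
$$\langle x\rangle^2|\nabla G|\le\varepsilon_*,\qquad \langle x\rangle|\nabla^2G|\in L^\infty,\qquad BGx\in L^\infty. \tag{H}$$

**Theorem 1.** *Assume (H), and let $V=V(x)$ be real and bounded. If $u$ solves (1) and $e^{\gamma|x|^2}u(0),\,e^{\gamma|x|^2}u(1)\in L^2$ for every $\gamma>0$, then $u\equiv0$.*

This contains the main theorem of Fanelli, Song, Wang, Zheng and Zhou [1, Theorem 1.3]. They make the same assumptions on $A$, $B$ and $V$. They require $e^{\sigma|x|^{2+\vartheta}}u\in L^2$ at $t=0,1$ for some $\sigma,\vartheta>0$, and
$$\langle x\rangle^3\big(|\nabla G|+|\nabla^2G|+|\nabla^3G|\big)\le\varepsilon_0\ll1 .$$
Their Proposition 3.1 takes $\varepsilon_0\le\lambda^2/(9C_d\Lambda)$ with $C_d\ge1$, which is below $\varepsilon_*$.

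The method also covers the product metrics of [1]. With $x=(x_1,x')$, these satisfy
$$G=\operatorname{diag}(1,G'(x')),\quad \langle x'\rangle^3|\nabla G|\le\varepsilon_*,\quad \langle x'\rangle|\nabla^2G|\in L^\infty,\quad BGx\in L^\infty. \tag{H$'$}$$

**Theorem 2.** *Assume (H) or (H′). Let $V=V_1(x)+V_2(t,x)$, where $V_1$ is real and bounded, and $V_2$ is complex with $e^{\tau|x|}V_2\in L^\infty$ for every $\tau>0$. If $u$ solves (1) and*
$$e^{\alpha|x|^2}u(0),\ e^{\beta|x|^2}u(1)\in L^2,\qquad \alpha,\beta>0,\qquad \alpha\beta>\frac1{16\lambda^2},$$
*then $u\equiv0$.*

The constant cannot be lowered, as Gaussian solutions with $G=\lambda I$, $A=0$ and $V=0$ show.

**Theorem 3.** *Assume (H) or (H′), and let $V(t,x)$ be complex and bounded. Let $u\in C([0,1];L^2)$ solve $\partial_tu=Lu+Vu$. If $e^{\tau|x|}u(0)\in L^2$ for every $\tau>0$, and $e^{\gamma|x|^2}u(1)\in L^2$ for some $\gamma>3/(8\lambda)$, then $u\equiv0$.*

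Theorems 1.4 and 1.5 of [1] treat these two equations for product metrics with $\lambda=1$ and small $\varepsilon_0$. They assume that $(Ge_1)^\top B$ is small, and they need Gaussian decay at both times with a rate above $1/2$. Theorems 2 and 3 remove that magnetic condition, also allow general metrics satisfying (H), and lower the rates to $1/4$ and $3/8$.

### Earlier work

For $G=I$ and $A=0$, Escauriaza, Kenig, Ponce and Vega proved uniqueness for $\alpha\beta>1/4$ [2], and then for $\alpha\beta>1/16$ by an iteration [3]. For the flat heat equation they obtained the sharp rate $1/4$ [4], which Theorem 3 does not reach. Magnetic versions of [2] and [3], with $G=I$ and a transversality condition on $B$, are in [5] and [6]. Federico, Li and Yu [7] treated $A=0$ with $|x||\nabla G|$ small, a weaker decay condition on $\nabla G$ than ours. They need cubic exponential decay of $u$, or Gaussian decay with a large rate for product metrics.

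The only previous proof of [1, Theorem 1.3] that I know is the original one. It combines logarithmic convexity for Gaussian weights, a weighted gradient estimate, a subordination argument for super-quadratic weights, a Carleman estimate, and a lower bound on annuli obtained with cutoffs. The later paper [8] follows the same scheme on manifolds.

### What is new

We replace that chain by one observation. For a fixed convex function $\phi\sim|x|$, consider
$$\psi(t,\tau)=\log\|e^{\tau\phi}u(t)\|_{L^2}$$
as a function of **both** variables. In the normalized state proportional to $e^{\tau\phi}u(t)$, the derivative $\psi_{\tau\tau}$ is twice the variance of the position $\phi$. The derivative $\tau^{-2}\psi_{tt}$ controls the variance of the corresponding velocity. Heisenberg's inequality therefore gives
$$\psi_{\tau\tau}+\tau^{-2}\psi_{tt}\ge c>0$$
for large $\tau$. But super-Gaussian decay gives $\psi=o(\tau^2)$, and the two statements are incompatible.

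The supporting devices are known. The computation of $\psi_{tt}$ goes back to Agmon and Nirenberg [9]. Linear exponential weights were used for this problem in [10], and heat smoothing in [2]. Lemma 4 is a magnetic virial computation, as in [11, 1]. Lemma 5 is the conjugation trick of Combes and Thomas [12]. Heisenberg's inequality has been used before to bound the commutator for a Gaussian weight; see [13, §4]. I have not seen it used to couple the $t$ and $\tau$ derivatives.

Sections 2 and 3 contain the whole proof of Theorem 1. Sections 4 and 5 prove the extensions.

### Standard facts

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$, linear in the first slot.

The operator $L\le0$ is self-adjoint on $\mathcal D=\{f\in H^1:Lf\in L^2\}$, which carries the graph norm. For every $\delta>0$ we have $\|Df\|\le\delta\|Lf\|+C_\delta\|f\|$. Cutting off, interior $H^2$ regularity and mollification show that $C_c^\infty$ is dense in $\mathcal D$. Hence distributional solutions of (1) can be tested against $\mathcal D$. They are therefore continuous in $L^2$ and given by the unitary group, or by Duhamel's formula.

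We use one textbook perturbation result [14, Ch. IX, Theorem 2.4 and Corollary 2.5].

**(K)** *Let $H$ be self-adjoint and bounded below, and let $K$ be $H$-bounded with relative bound $0$. Then $-(H+K)$ generates a strongly continuous semigroup $e^{-z(H+K)}$. For $\operatorname{Re}z>0$ it is holomorphic, with values in the bounded operators from $L^2$ to $\operatorname{dom}H$.*

## 2. The weight

Assume (H). Put $\rho=\langle x\rangle$ and
$$\phi=\rho-\log(1+\rho).$$
Then $0<\phi\le1+|x|$, the function $\phi$ increases with $|x|$, and
$$\nabla\phi=\frac{x}{1+\rho},\qquad 
\nabla^2\phi=\frac1{1+\rho}\Big(I-\frac{x\otimes x}{\rho(1+\rho)}\Big)\ge\frac{I}{2\rho^2},\qquad 
|\nabla^2\phi|+|\nabla^3\phi|\le\frac C\rho. \tag{2}$$
Define
$$X=G\nabla\phi,\qquad W=X\cdot\nabla\phi,\qquad T=2X\cdot D+\operatorname{div}X .$$
Both $X$ and $\operatorname{div}X$ are bounded, $T$ is skew-symmetric on $H^1$, and $\lambda|\nabla\phi|^2\le W\le\Lambda$. Since $e^{\tau\phi}De^{-\tau\phi}=D-\tau\nabla\phi$, we have
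$$e^{\tau\phi}Le^{-\tau\phi}=L+\tau^2W-\tau T. \tag{3}$$

**Lemma 4.** *For $f\in\mathcal D$ with $\phi f\in L^2$,*
$$-\operatorname{Re}\langle Tf,\phi f\rangle=\int W|f|^2,\qquad 
-\operatorname{Re}\langle Tf,Wf\rangle\ge0,\qquad 
-\operatorname{Re}\langle Tf,Lf\rangle\ge-C\|f\|^2 .$$

*Proof.* The first claim follows from $\operatorname{Re}(\bar f\,Tf)=\operatorname{div}(X|f|^2)$.

For $\xi\in\mathbb C^d$ and $\zeta=G\xi$, set
$$Q(\xi)=2\,\nabla^2\phi\,\zeta\cdot\bar\zeta+\Big[2\operatorname{Re}\big(\partial_jg_{kl}\,\partial_l\phi\,\xi_k\bar\zeta_j\big)-X_j\,\partial_jg_{kl}\,\xi_k\bar\xi_l\Big].$$
By (H), the bracket has modulus at most $3\Lambda\lambda^{-2}|\nabla G||\nabla\phi||\zeta|^2\le|\zeta|^2/(2\rho^2)$. So (2) gives
$$Q(\xi)\ge\nabla^2\phi\,\zeta\cdot\bar\zeta\ge\frac{|\zeta|^2}{2\rho^2}. \tag{4}$$
Now $-\operatorname{Re}\langle Tf,Wf\rangle=\int(X\cdot\nabla W)|f|^2$, and $X\cdot\nabla W=Q(\nabla\phi)\ge0$. This proves the second claim.

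By density, it suffices to prove the third claim for $f\in C_c^\infty$. Let $\xi=Df$ and $\zeta=G\xi$. From $[D_j,D_k]=-iB_{jk}$ we get
$$D_jTf=T\xi_j+2(\partial_jX_k)\xi_k+Y_jf,\qquad Y=\nabla\operatorname{div}X-2iBX .$$
By (H) and (2), $|Y|\le C/\rho$. By the symmetry of $G$,
$$\operatorname{Re}\int(T\xi_j)\bar\zeta_j=\int g_{kl}\operatorname{div}(X\xi_k\bar\xi_l)=-\int X_j\,\partial_jg_{kl}\,\xi_k\bar\xi_l .$$
Since $\partial_jX_k=g_{kl}\partial_j\partial_l\phi+\partial_jg_{kl}\,\partial_l\phi$, we obtain
$$-\operatorname{Re}\langle Tf,Lf\rangle=\operatorname{Re}\int(D_jTf)\bar\zeta_j=\int Q(\xi)+\operatorname{Re}\int f\,Y\cdot\bar\zeta
\ge\int\Big(\frac{|\zeta|^2}{2\rho^2}-C|f|\frac{|\zeta|}{\rho}\Big).$$
The last integrand is at least $-\tfrac12C^2|f|^2$. ∎

For real bounded $V(x)$, define $H=-L-V$ and $H_\tau=H+\tau T-\tau^2W$, both with domain $\mathcal D$. Fact (K) applies to $H_\tau$.

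**Lemma 5.** *Let $\tau\ge0$, $\epsilon>0$, $\operatorname{Re}z>0$ and $e^{\tau\phi}y\in L^2$. Then*
$$e^{\tau\phi}e^{-zH}y=e^{-zH_\tau}e^{\tau\phi}y,\qquad \|e^{-\epsilon H_\tau}\|_{L^2\to L^2}\le e^{\epsilon(\Lambda\tau^2+\|V\|_\infty)}.$$

*Proof.* Multiplication by $e^{-\tau\phi}$ is bounded on $L^2$ and on $\mathcal D$, and $He^{-\tau\phi}=e^{-\tau\phi}H_\tau$ by (3). So $U(z)=e^{-\tau\phi}e^{-zH_\tau}e^{\tau\phi}y$ solves $U'=-HU$ with $U(0)=y$. Thus $U(z)=e^{-zH}y$ for $z>0$, and for $\operatorname{Re}z>0$ by analyticity. The norm bound follows from $\operatorname{Re}\langle H_\tau f,f\rangle\ge-(\Lambda\tau^2+\|V\|_\infty)\|f\|^2$. ∎

## 3. Proof of Theorem 1

Suppose that $u(t)=e^{-itH}u(0)$ is not zero. Let $R\ge2$, choose any $0<\epsilon\le R^{-2}$, and let $0\le t\le1$ and $2\le\tau\le2R$. Constants below do not depend on $R,\epsilon,t,\tau$.

**Step 1: smoothing and elementary bounds.** Put
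$$v(t)=e^{-\epsilon H}u(t),\qquad \psi(t,\tau)=\log\|e^{\tau\phi}v(t)\|,\qquad f=e^{\tau\phi-\psi}v,\qquad w=\int W|f|^2 .$$
Here $v(t)\ne0$, because $e^{-\epsilon H}$ is injective, and $\|f\|=1$. By Lemma 5,
$$e^{\tau\phi}v(t)=e^{-(\epsilon+it)H_\tau}e^{\tau\phi}u(0)$$
is a smooth $\mathcal D$-valued function of $t$. The same holds for any $\tau'>\tau$. Writing $e^{\tau\phi}v=e^{-(\tau'-\tau)\phi}e^{\tau'\phi}v$ then shows smoothness in $(t,\tau)$. This justifies all the differentiations below.

The set $\{e^{-sH}u(t):s,t\in[0,1]\}$ is compact in $L^2$ and does not contain $0$. So there are $c,r>0$ with $\|v\|\ge c$ and $\int_{|x|<r}|v|^2\le\int_{|x|>r}|v|^2$. Since $\phi$ is radially increasing, $f$ also has at least half its mass in $\{|x|>r\}$, where $W$ is bounded away from $0$. Hence
$$\psi\ge-C,\qquad w\ge c_0>0. \tag{5}$$
We have $\tau\phi\le\gamma|x|^2+\tau^2/(4\gamma)+\tau$ and $\epsilon\tau^2\le4$. So Lemma 5 gives
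$$\psi(j,\tau)\le\frac{\tau^2}{4\gamma}+\tau+C+\log\|e^{\gamma|x|^2}u(j)\|,\qquad j=0,1. \tag{6}$$

**Step 2: two variances.** Let $P=-iT$, a symmetric operator, and put
$$q=\langle\phi f,f\rangle,\qquad p=\langle Pf,f\rangle,\qquad a=(\phi-q)f,\qquad b=(P-p)f .$$
Both $a$ and $b$ are orthogonal to $f$. The first identity of Lemma 4 gives Heisenberg's inequality:
$$\|a\|\,\|b\|\ge\operatorname{Im}\langle b,a\rangle=-\operatorname{Re}\langle Tf,\phi f\rangle=w. \tag{7}$$
Differentiating in $\tau$ gives
$$\psi_\tau=q,\qquad f_\tau=a,\qquad \psi_{\tau\tau}=2\|a\|^2. \tag{8}$$
By (3), differentiating in $t$ gives
$$f_t=(\tau P-\psi_t)f+i(L+\tau^2W)f+h,\qquad h=iVf. \tag{9}$$
Since $\operatorname{Re}\langle f_t,f\rangle=0$, we get $\psi_t=\tau p+\operatorname{Re}\langle h,f\rangle=\tau p$. For the same reason,
$$p_t=2\operatorname{Re}\langle f_t,b\rangle=2\tau\|b\|^2-2\operatorname{Re}\langle Tf,(L+\tau^2W)f\rangle+2\operatorname{Re}\langle h,b\rangle .$$
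Lemma 4 and the bound $\|h\|\le C$ now give
$$p_t\ge2(\tau-1)\|b\|^2-C. \tag{10}$$
In particular $\psi_{tt}\ge\tau^2\|b\|^2-C\tau$.

**Step 3: rescaling.** On the square $\Omega=[0,1]\times[1,2]$, let $\Psi_R(t,s)=R^{-2}\psi(t,Rs)$. By Step 2,
$$\partial_t^2\Psi_R\ge\|b\|^2-\frac CR,\qquad \partial_s^2\Psi_R=2\|a\|^2. \tag{11}$$
By (5) and (6), with $\gamma$ arbitrarily large, $\Psi_R\to0$ uniformly on the sides $t=0$ and $t=1$ as $R\to\infty$. Since $\partial_t^2\Psi_R\ge-C/R$ and $\Psi_R\ge-C/R^2$, it follows that $\Psi_R\to0$ uniformly on $\Omega$.

On the other hand, (11), (7) and (5) give
$$\Delta\Psi_R\ge2\|a\|\|b\|-\frac CR\ge c_0$$
for large $R$. Take $0\le\omega\in C_c^\infty(\operatorname{int}\Omega)$ with $\int\omega=1$. Then
$$c_0\le\int_\Omega\omega\,\Delta\Psi_R=\int_\Omega\Psi_R\,\Delta\omega\longrightarrow0,$$
a contradiction. ∎

## 4. Proof of Theorem 2

### Product metrics

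We check Lemma 4 under (H′). The derivative $\partial_jg_{kl}$ vanishes if any index equals $1$. So the bracket in $Q$ has modulus at most
$$3\Lambda\lambda^{-2}|\nabla G|\,\frac{|x'|}{1+\rho}\,|\zeta'|^2\le\frac{|\zeta'|^2}{(1+\rho)\langle x'\rangle^2}.$$
Since $\rho^2=x_1^2+\langle x'\rangle^2$, Cauchy–Schwarz gives
$$|x\cdot\zeta|^2\le\rho^2\big(|\zeta_1|^2+|x'|^2\langle x'\rangle^{-2}|\zeta'|^2\big).$$
By (2), therefore,
$$\nabla^2\phi\,\zeta\cdot\bar\zeta\ge\frac{|\zeta|^2-\rho^{-2}|x\cdot\zeta|^2}{1+\rho}\ge\frac{|\zeta'|^2}{(1+\rho)\langle x'\rangle^2},$$
and (4) holds. The bound $|Y|\le C/\rho$ also holds, because second derivatives of $G$ are multiplied only by components of $x'/(1+\rho)$. Nothing else in Sections 2 and 3 changes.

### Time-dependent potentials

Let $u\not\equiv0$ be a solution with $e^{\tau\phi}u(0)\in L^2$ for all $\tau$. By Gronwall's inequality, $u(t)\neq0$ for every $t$. Take $H=-L-V_1$ and keep the definitions of Section 3. Duhamel's formula and Lemma 5 give
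$$e^{\tau\phi}v(t)=e^{-(\epsilon+it)H_\tau}e^{\tau\phi}u(0)+i\int_0^te^{-(\epsilon+i(t-s))H_\tau}\big(e^{\tau\phi}V_2u\big)(s)\,ds .$$
So $e^{\tau\phi}v$ is Lipschitz in $t$ and smooth in $\tau$, with values in $\mathcal D$. Equation (9) holds for almost every $t$, with
$$h=iV_1f+ie^{-\psi}e^{-\epsilon H_\tau}\big(e^{\tau\phi}V_2u\big).$$

As $\epsilon\to0$, $v(t)\to u(t)$ in $L^2$ uniformly in $t$. Given $R$, we can thus choose $\epsilon\le R^{-2}$ so small that $\|e^{2R\phi}V_2\|_\infty\|u-v\|\le\|v\|$ on $[0,1]$. Then for $\tau\le2R$,
$$\|e^{\tau\phi}V_2u\|\le\|e^{\tau\phi}V_2v\|+\|v\|\le(\|V_2\|_\infty+1)e^{\psi},$$
so again $\|h\|\le C$. Thus (5)–(8) and (10) remain valid, and $\psi_t=\tau p+O(1)$.

The function $\tilde\psi=\psi(0,\tau)+\tau\int_0^tp$ therefore satisfies
$$\tilde\psi=\psi+O(1),\qquad \tilde\psi_{tt}\ge\tau^2\|b\|^2-C\tau. \tag{12}$$
Step 3 goes through with the $t$-derivatives placed on $\tilde\psi$, since the rescalings of $\psi$ and $\tilde\psi$ differ by $O(R^{-2})$. So Theorem 1 holds for the coefficients of Theorem 2. Its proof works on any time interval. In particular, **a nonzero solution has compact support for at most one value of $t$.**

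### The sharp constant

Let $u\not\equiv0$ be as in Theorem 2, with $\epsilon$ chosen as above. For every $r$,
$$\int_{\{\phi\le r\}}|f|^2\le e^{-2\tau}\,\|v\|^2\Big/\int_{\{\phi\ge r+1\}}|v|^2. \tag{13}$$
Let $\tau\to\infty$ with $R\ge\tau$, so that $v(t)\to u(t)$. If $u(t)$ is not compactly supported, the right side of (13) tends to $0$. Since $\liminf_{|x|\to\infty}W\ge\lambda$, we conclude that
$$\liminf_{R\ge\tau\to\infty}w(t,\tau)\ge\lambda\quad\text{for almost every }t. \tag{14}$$

Estimate (6) holds with $\gamma=\alpha$ for $j=0$ and with $\gamma=\beta$ for $j=1$. Together with (5) and (12), it gives $|\psi|\le C\tau^2$ for $2\le\tau\le2R$.

From now on let $2\le\tau\le R$. Convexity of $\psi$ in $\tau$ gives $0\le q\le C\tau$. For any fixed smooth function $k(t)$, the relation $\psi_t=\tau p+O(1)$ gives
$$\tau\int_0^1kp\,dt=\big[k\psi\big]_{t=0}^{t=1}-\int_0^1k'\psi\,dt+O(1)=O(\tau^2). \tag{15}$$

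Put $\theta=\beta/(\alpha+\beta)$ and $\eta=\sqrt{\theta(1-\theta)}$, and define
$$N(t)=(t-\theta)^2+\eta^2,\qquad \chi(t)=\frac{t(1-t)}{N^2},\qquad m(t)=\frac{1-2t}{N}.$$
Direct computation gives
$$(N\chi)'+N'\chi=m,\quad m'=-2\chi,\quad m(0)=\frac1\theta,\quad m(1)=-\frac1{1-\theta},\quad \int_0^1\chi=\frac1{2\eta^2}. \tag{16}$$

We now keep the covariance term in Heisenberg's inequality, as Robertson and Schrödinger did. Expand $2\|a-(t-\theta-i\eta)b\|^2\ge0$. Using $\operatorname{Im}\langle b,a\rangle=w$, $2\operatorname{Re}\langle b,a\rangle=p_\tau$, (8) and (10), we get
$$q_\tau-N'p_\tau\ge4\eta w-2N\|b\|^2\ge4\eta w-N\,\frac{p_t+C}{\tau-1}. \tag{17}$$

Consider
$$E(\tau)=\int_0^1\chi\Big(\frac{q-N'p}{\tau}+\frac{\psi}{\tau^2}\Big)dt .$$
The bounds above show that $|E|\le C$ on $[2,R]$. Since $\psi_\tau=q$,
$$\tau E'=\int_0^1\chi\Big(q_\tau-N'p_\tau+\frac{N'p}{\tau}-\frac{2\psi}{\tau^2}\Big)dt .$$
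Insert (17) and integrate the $p_t$ term by parts, using $\chi(0)=\chi(1)=0$. By (15), replacing $1/(\tau-1)$ by $1/\tau$ costs $O(1/\tau)$. Then (16), (15) and (6) give, in turn,
$$\begin{aligned}
\tau E'&\ge4\eta\int_0^1\chi w\,dt+\frac1{\tau^2}\int_0^1(\tau mp+m'\psi)\,dt-\frac C\tau\\
&\ge4\eta\int_0^1\chi w\,dt-\frac1{\tau^2}\Big(\frac{\psi(0,\tau)}\theta+\frac{\psi(1,\tau)}{1-\theta}\Big)-\frac C\tau\\
&\ge4\eta\int_0^1\chi w\,dt-\frac1{2\eta\sqrt{\alpha\beta}}-\frac C\tau .
\end{aligned}$$
The last line uses $\alpha\theta=\beta(1-\theta)=\eta\sqrt{\alpha\beta}$. By (14) and Fatou's lemma, its lower limit as $R\ge\tau\to\infty$ is at least
$$\frac2\eta\Big(\lambda-\frac1{4\sqrt{\alpha\beta}}\Big)>0 .$$
So there are $\kappa>0$ and $\tau_0\ge2$, independent of $R$, such that $\tau E'\ge\kappa$ on $[\tau_0,R]$. Integrating gives $\kappa\log(R/\tau_0)\le2C$, which is false for large $R$. ∎

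## 5. Proof of Theorem 3

We use maximal regularity [15]. If $-K$ generates a holomorphic semigroup on a Hilbert space $\mathcal H$ and $F\in L^2(0,1;\mathcal H)$, then $\int_0^te^{-(t-s)K}F(s)\,ds$ belongs to $H^1(0,1;\mathcal H)\cap L^2(0,1;\operatorname{dom}K)$.

Take $H=-L$. By Lemma 5 and uniqueness for Duhamel's equation, $e^{\tau\phi}u$ is the solution of $U'=-H_\tau U+VU$ with $U(0)=e^{\tau\phi}u(0)$. For every $\delta>0$ it therefore lies in
$$C([0,1];L^2)\cap H^1(\delta,1;L^2)\cap L^2(\delta,1;\mathcal D).$$
Since $\tau\ge0$ is arbitrary, the same is true of $e^{\tau t\phi}u$.

Suppose $u\not\equiv0$, so that $u(0)\ne0$. As long as $u(t)\neq0$, put
$$\psi=\log\|e^{\tau t\phi}u\|,\qquad f=e^{\tau t\phi-\psi}u,\qquad w=\int W|f|^2,$$
$$S=L+\tau^2t^2W+\tau\phi,\qquad n=\langle Sf,f\rangle,\qquad b=(S-n)f .$$
By (3), $f_t=(S-\psi_t)f-\tau t\,Tf+Vf$, so $\psi_t=n+O(1)$. The regularity above makes $n$ locally absolutely continuous for $t>0$. By Lemma 4,
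$$\begin{aligned}
n_t&=2\tau^2tw+2\|b\|^2-2\tau t\operatorname{Re}\langle Tf,Sf\rangle+2\operatorname{Re}\langle Vf,b\rangle\\
&\ge4\tau^2tw-C(1+\tau).
\end{aligned} \tag{18}$$
With $\tau=0$, this shows that $\log\|u(t)\|$ cannot tend to $-\infty$ in finite time. Hence $u(t)\ne0$ on $[0,1]$, and $\psi\ge-C$ uniformly in $\tau$.

Fix $0<s<t_1\le1$. Since $\psi(0)=\log\|u(0)\|$ does not depend on $\tau$, we have $\int_0^sn\,dt\ge-C$. By (18), it follows that $n(s)\ge-C_s(1+\tau)$. Integrating (18) twice from $s$ gives
$$\psi(t_1)\ge4\tau^2\int_s^{t_1}t(t_1-t)\,w\,dt-C_s(1+\tau).$$
If $e^{\mu|x|^2}u(t_1)\in L^2$ for some $\mu>0$, then $\psi(t_1)\le\tau^2t_1^2/(4\mu)+O(1+\tau)$. Divide by $\tau^2$, let $\tau\to\infty$, and then let $s\to0$. With $\underline w(t)=\liminf_{\tau\to\infty}w$, Fatou's lemma gives
$$4\int_0^{t_1}t(t_1-t)\,\underline w(t)\,dt\le\frac{t_1^2}{4\mu}. \tag{19}$$

As in (5), $\underline w(t)>0$ for every $t$. So (19) bounds $\mu$, and no $u(t_1)$ with $t_1>0$ has compact support. The argument of (13) then gives $\underline w\ge\lambda$ on $(0,1]$. Taking $t_1=1$ and $\mu=\gamma$ in (19) yields $2\lambda/3\le1/(4\gamma)$. This contradicts $\gamma>3/(8\lambda)$. ∎
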